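\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}

\title[Dynamics of infinite anharmonic crystals]{Existence and breakdown of the dynamics of infinite anharmonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider oscillators on $\bb Z^d$ with a polynomial restoring potential of degree $2\sigma_1$ and a polynomial nearest neighbor interaction of degree $2\sigma_2$. We prove that the class of states with logarithmically growing local energy is preserved by the evolution if $d(2\sigma_2-1-\sigma)\le 2\sigma$, where $\sigma=\max\{\sigma_1,\sigma_2\}$. This extends a theorem of Butt\`a and Marchioro and improves their energy bound. When the interaction may depend on the lattice direction, the condition is optimal for $\sigma_1\le\sigma_2$. We also show that the theorem cannot hold without restrictions for isotropic crystals. For interactions of large degree in any dimension $d\ge6$, and for quartic interactions in high dimension, there are superstable states whose typical configurations leave the class at every nonzero time.
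\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

This paper concerns the Newtonian motion of infinitely many $\nu$-dimensional oscillators, one for each site of $\bb Z^d$, with formal Hamiltonian
\[
H(q,p)=\sum_{i}\Big\{\frac{|p_i|^2}{2}+U(q_i)\Big\}+\sum_{\{i,j\}:\,|i-j|=1}V(q_i-q_j)\;.
\]
The potentials $U$ and $V$ are nonnegative polynomials in $|\xi|^2$, of degrees $2\sigma_1$ and $2\sigma_2$ in $|\xi|$. The configurations that occur in statistical mechanics are unbounded, with a local energy that grows logarithmically at infinity. They form a set $\mc X_0$, and the problem is whether the equations of motion define a flow on it.

Solutions were constructed in \cite{LLL,MPP}. When the restoring force dominates, $\sigma_1\ge2\sigma_2-1$, the method of \cite{BCDM} shows that $\mc X_0$ is invariant in every dimension; the recent work \cite{PR} also deals with this regime. For general degrees, Butt\`a and Marchioro \cite{BM} proved the invariance, with a bound on the growth of the energy, under the condition
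\begin{equation}
\label{bm}
\eta d<2\;,\qquad \eta:=\frac{\sigma-1}{\sigma}\;,\qquad \sigma:=\max\{\sigma_1,\sigma_2\}\;.
\end{equation}
We know of no later improvement of \eqref{bm}, and of no example showing that a condition of this kind is needed.

The relevant exponent is
\begin{equation}
\label{kappa}
\kappa:=\max\Big\{0,\frac{2\sigma_2-1-\sigma}{2\sigma}\Big\}\le\frac\eta2\;,
\end{equation}
because a packet of energy $E$ moves with speed at most of order $E^\kappa$. Near a site $\mu$, a configuration in $\mc X_0$ has bounded energy density on cubes of side $L=\log^{1/d}|\mu|$, so it may contain a packet of energy $L^d$ in each of them. If $\kappa d\le1$, such a packet crosses a bounded number of cubes per unit time. If $\kappa d>1$, many packets might reach the same cube at once.

We prove that the flow exists whenever $\kappa d\le1$, the critical case included. We then show that the accumulation of packets does occur beyond this threshold. For a suitable direction dependent interaction it occurs as soon as $\kappa d>1$. For the isotropic crystals of \cite{BM} it occurs in every dimension $d\ge6$, if the interaction has large degree and dominates the restoring potential. Hence the theorem of \cite{BM} is false if \eqref{bm} is simply dropped. We do not determine the exact threshold for isotropic crystals; the cases left open are listed in the next section.

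\section{Notation and statement of the results}
\label{sec:2}

We allow a different interaction $V_\alpha$ in each direction $\alpha=1,\dots,d$, and write $V_{ij}=V_\alpha$ for a bond $\{i,j\}$ in direction $\alpha$. All the potentials are nonnegative polynomials in $|\xi|^2$, possibly constant. We set $2\sigma_1=\deg U$ and $2\sigma_2=\max_\alpha\deg V_\alpha\ge2$, constants having degree zero. The crystal is \emph{isotropic} if $V_1=\dots=V_d=V$. With $|i|=\sum_\alpha|i_\alpha|$, the equations for $x=\{(q_i,p_i)\}_{i\in\bb Z^d}$ are
\begin{equation}
\label{eq}
\dot q_i=p_i\;,\qquad \dot p_i=-\nabla U(q_i)-\sum_{j:|j-i|=1}\nabla V_{ij}(q_i-q_j)\;.
\end{equation}
The energy of the site $i$ is
\[
e_i=1+\frac{|p_i|^2}{2}+U(q_i)+\frac12\sum_{j:|j-i|=1}V_{ij}(q_i-q_j)\;.
\]
Let $\Lambda_{\mu,\ell}$ be the cube with center $\mu$ and side $2\ell+1$, and let $\rho_\mu=\log^{1/d}(\rme+|\mu|)$. As in \cite{BCDM,BM}, but counting each bond once, we put
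\begin{gather*}
W_{\mu,\ell}(x)=\sum_{i\in\Lambda_{\mu,\ell}}\Big\{1+\frac{|p_i|^2}{2}+U(q_i)\Big\}+\sum_{\substack{\{i,j\}\subset\Lambda_{\mu,\ell}\\ |i-j|=1}}V_{ij}(q_i-q_j)\;,\\
Q(x)=\sup_{\mu\in\bb Z^d}\ \sup_{\ell>\rho_\mu}\frac{W_{\mu,\ell}(x)}{(2\ell+1)^d}\;,\qquad \mc X_0=\{x\colon Q(x)<\infty\}\;.
\end{gather*}
Note that $W_{\mu,\ell}\le\sum_{i\in\Lambda_{\mu,\ell}}e_i\le W_{\mu,\ell+1}$. A probability measure $\omega$ on configurations is \emph{superstable} if, for some $C_\omega$ and all small $\lambda>0$,
\begin{equation}
\label{ss}
\omega\big(\rme^{\lambda W_{\mu,\ell}}\big)\le\rme^{C_\omega(2\ell+1)^d}\qquad\forall\,\mu\in\bb Z^d\quad\forall\,\ell\ge1\;.
\end{equation}
Such measures are concentrated on $\mc X_0$ \cite{BCDM}.

A solution of \eqref{eq} is \emph{tempered} if $e_i(x(t))=o(|i|^2)$ as $|i|\to\infty$, locally uniformly in $t$. This is the case if $Q(x(t))$ is locally bounded. In every dimension, there is at most one tempered solution with given initial datum (see Lemma \ref{l:loc}).

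\begin{theorem}
\label{t:1}
If $\kappa d\le1$, there is a one-parameter group of maps $\Phi_t\colon\mc X_0\to\mc X_0$ such that $t\mapsto\Phi_t(x)$ is the unique tempered solution of \eqref{eq} starting from $x$. For all $t\in\bb R$,
\begin{equation}
\label{growth}
Q(\Phi_t(x))\le
\begin{cases}
C\,Q(x)\big[1+|t|Q(x)^\kappa\big]^{d/(1-\kappa d)} & \text{if }\kappa d<1\;,\\
C\,Q(x)\exp\big[C|t|Q(x)^\kappa\big] & \text{if }\kappa d=1\;.
\end{cases}
\end{equation}
\end{theorem}

The bound in \cite[Theorem 2.1]{BM} is $C_{\gamma,\beta}Q[1+t^{2d/(2-\gamma)}(1+t^\beta)Q^{\gamma/(2-\gamma)}]$, for $\gamma\in(\eta d,2)$ and $\beta>0$. The first line of \eqref{growth} has this form with $\gamma=2\kappa d\le\eta d$ and $\beta=0$. The new cases include sextic interactions for $d=3$ and quartic interactions for $d=4$, with any $U$. For $\sigma_1=4$ and $\sigma_2=3$ we reach $d=8$, while \eqref{bm} requires $d\le2$. The proof uses a weighted energy, as in the work of Fritz and Dobrushin \cite{FD} on particle systems, with a radius that depends on the site and on time.

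We say that a crystal \emph{breaks down} if there is a superstable measure $\omega$ such that, for $\omega$-almost every $x$, the point $x\in\mc X_0$ is the initial datum of a global tempered solution with
\[
Q(x(t))=\infty\qquad\forall\,t\ne0\;.
\]
In this case no solution starting from $x$ has $Q$ bounded on an interval $[0,t]$, and the evolved measure is not superstable at any time $t\neq0$.

\begin{theorem}
\label{t:2}
Let $U=0$, $V_1(\xi)=|\xi|^{2\sigma}$ and $V_2=\dots=V_d=0$. If $\kappa d>1$, the crystal breaks down.
\end{theorem}

Thus the threshold in Theorem \ref{t:1} is sharp in the class of crystals considered there. This example is a stack of independent chains. The isotropic case is harder, because a moving packet normally loses energy to the sites around it.

\begin{theorem}
\label{t:3}
There is an absolute constant $\sigma_*$ with the following property. Consider an isotropic crystal with $\sigma_1\le\sigma_2$, and assume that the coefficients of $|\xi|^2$ in $U$ and $V$ are nonnegative.
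\begin{itemize}
\item[(i)] If $\sigma_2\ge\sigma_*$ and $\sigma_1<\sigma_2$, the crystal breaks down for every $d\ge6$.
\item[(ii)] If $\sigma_2\in\{2,3\}$ or $\sigma_2\ge\sigma_*$, it breaks down for every $d\ge d_0(U,V)$.
\end{itemize}
\end{theorem}

In particular, for a quartic interaction and nonnegative quadratic coefficients, the flow on $\mc X_0$ exists in all dimensions if and only if $\sigma_1\ge3$. We do not compute $\sigma_*$ and $d_0$. The isotropic crystals with $\kappa d>1$ that are not covered by Theorem \ref{t:3} remain open. They include the dimensions $3,4,5$, the degrees $4\le\sigma_2<\sigma_*$, and the range $\sigma_2<\sigma_1<2\sigma_2-1$.

To prove Theorem \ref{t:3} we confine the motion exactly to thin sheets, by means of alternating signs along diagonals. This cancellation is known from sparse solutions of the discrete Schr\"odinger equation, see \cite{Li}. On a sheet the dynamics is that of a chain in which each site can stay at rest whatever its neighbors do. The idea of moving energy along such a chain, from one hyperbolic periodic orbit to the next, is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}; see \cite{GG} for energy transfer in lattices. We need an almost ballistic transfer, and we obtain it from time reversal symmetry, in the spirit of \cite{Dev}. No transversality of invariant manifolds is required.

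Throughout, $C$ and $c$ are positive constants, not necessarily the same at each occurrence. They depend only on the potentials, on $d$ and $\nu$, and on the integers $m,r$ fixed below.

\section{Proof of Theorem \ref{t:1}}
\label{sec:3}

We begin with a standard locality estimate, in the form needed later.

\begin{lemma}
\label{l:loc}
Let $x(t)$ and $x'(t)$, $|t|\le T$, satisfy \eqref{eq} at the sites of $\Lambda_{\mu,n}$. Assume that on $\Lambda_{\mu,n+1}$ they have the same initial data, and that there $\dot q_i=p_i$ and $e_i\le D$ for both. If $n\ge C\sqrt D(1+T)$, with $C$ large enough, then $|x_\mu(t)-x'_\mu(t)|\le2^{-n}$.
\end{lemma}

\begin{proof}
Let $u_\ell(t)=\max_{i\in\Lambda_{\mu,\ell}}|q_i(t)-q_i'(t)|$, and take $t\ge 0$. The Hessians of the potentials are at most $CD$ on the segments joining the two configurations. Hence $u_\ell(t)\le CD\int_0^t(t-s)u_{\ell+1}(s)\,\rmd s$ for $\ell\le n$, while $u_{n+1}\le C\sqrt DT$. It follows that
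\[
u_1\le C\sqrt D\,T\,\frac{(CDT^2)^n}{(2n)!}\;,\qquad |p_\mu-p'_\mu|\le CDT\sup u_1\;.
\]
We conclude by Stirling's formula.
\end{proof}

For two tempered solutions we may take $D=o(n^2)$, so they coincide if they agree at time zero.

Now fix $x\in\mc X_0$ and $t>0$, and write $Q=Q(x)\ge1$. Let the oscillators of a cube $\Lambda=\Lambda_{0,n}$ evolve with the bonds leaving $\Lambda$ removed, and omit these bonds from $e_i$. For a bond inside $\Lambda$ we have $|\nabla V_{ij}(q_i-q_j)|\le C(e_i+e_j)^{(2\sigma_2-1)/(2\sigma)}$. Therefore, by \eqref{kappa},
\begin{equation}
\label{flux}
\begin{gathered}
\dot e_i=\sum_{j\in\Lambda:|j-i|=1}F_{ij}\;,\qquad F_{ij}=-F_{ji}=-\frac{p_i+p_j}{2}\cdot\nabla V_{ij}(q_i-q_j)\;,\\
|F_{ij}|\le C\big(e_i^{1+\kappa}+e_j^{1+\kappa}\big)\;.
\end{gathered}
\end{equation}
Let $a=AQ^\kappa$, with $A$ to be chosen, and define for $0\le s\le t$
\[
R_i(s)=\begin{cases}\rho_i+(at)^{1/(1-\kappa d)}&\text{if }\kappa d<1\;,\\
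\rme^{as}\log^{1/d}\big(\rme^{1+at}+|i|\big)&\text{if }\kappa d=1\;.\end{cases}
\]
In both cases,
\begin{equation}
\label{radii}
R_i(s)\ge\rho_i\;,\qquad R_i(s)\le R_\mu(s)+|i-\mu|\;,\qquad \int_0^s\sup_i\frac{R_i(u)^{\kappa d}}{R_i(s)}\,\rmd u\le\frac1a\;.
\end{equation}

Given $s\le t$, $\mu\in\bb Z^d$ and $R\ge R_\mu(s)$, set
\[
E(u)=\sum_{i\in\Lambda}w_ie_i(u)\;,\qquad w_i=\Big(1+\frac{|i-\mu|}{R}\Big)^{-d-1}\;.
\]
Since $R\ge\rho_\mu$, a decomposition into dyadic shells around $\mu$ gives $E(0)\le C_1QR^d$. Put $B=4C_1$ and suppose that
\begin{equation}
\label{boot}
e_i(u)\le BQR_i(u)^d\qquad\forall\,i\in\Lambda\quad\forall\,u\in[0,s]\;.
\end{equation}
For neighboring sites, $|w_i-w_j|\le Cw_i/(R+|i-\mu|)\le Cw_i/R_i(s)$. By \eqref{flux} and \eqref{boot},
\[
\dot E(u)=\sum_{\{i,j\}}(w_i-w_j)F_{ij}\le C_2(BQ)^\kappa\sup_i\frac{R_i(u)^{\kappa d}}{R_i(s)}\,E(u)\;.
\]
We choose $A=C_2B^\kappa$. Then \eqref{radii} and Gronwall's lemma yield
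\begin{equation}
\label{apriori}
E(s)\le\rme\,C_1QR^d<BQR^d\;.
\end{equation}
With $\mu=i$ and $R=R_i(s)$, this shows that \eqref{boot} is strict at $u=s$. It is also strict at time zero, and $\Lambda$ is finite. By continuity, \eqref{boot} and \eqref{apriori} hold up to $s=t$.

These bounds do not depend on $n$. They control each momentum and each force, so by the Ascoli--Arzel\`a theorem a subsequence of the finite evolutions converges to a global solution $\Phi_t(x)$ of \eqref{eq}; negative times are treated by time reversal. The choice $R=d\ell+R_\mu(t)$ in \eqref{apriori} gives
\[
W_{\mu,\ell}(\Phi_t(x))\le CQ\,(\ell+R_\mu(t))^d\;.
\]
This implies \eqref{growth}, because $R_\mu(t)\le C\rme^{2at}\rho_\mu$ when $\kappa d=1$. In particular the solution is tempered, and the group property follows from uniqueness. \qed

\section{Proof of Theorem \ref{t:2}}
\label{sec:4}

We prove a criterion that serves for both Theorems \ref{t:2} and \ref{t:3}. Fix a unit vector $\mathbf u\in\bb R^\nu$, and regard the potentials as even polynomials on the line $\bb R\mathbf u$. We shall use linear maps $n\colon\bb Z^d\to\bb Z$ and $n^\perp\colon\bb Z^d\to\bb Z^{r-1}$, and a sign $\chi(i)$. The \emph{sheet} at height $z\in\bb Z^{r-1}$ with profile $b=\{b_n(t)\}_{n\in\bb Z}$ is
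\begin{equation}
\label{sheet}
q_i(t)=\begin{cases}\chi(i)\,b_{n(i)}(t)\,\mathbf u&\text{if }n^\perp(i)=z\;,\\0&\text{otherwise}\;.\end{cases}
\end{equation}

In the case of Theorem \ref{t:2} we take $r=d$, $n(i)=i_1$, $n^\perp(i)=(i_2,\dots,i_d)$ and $\chi=1$. Then \eqref{sheet} solves \eqref{eq} if
\begin{equation}
\label{fpu}
\ddot b_n=V_1'(b_{n+1}-b_n)-V_1'(b_n-b_{n-1})\;.
\end{equation}

In the isotropic case we take integers $m\ge1$ and $r\ge3$ with $2(m+r-1)\le d$. Writing $n_l=i_{2l-1}-i_{2l}$, we set
\[
n=n_1+\dots+n_m\;,\qquad n^\perp=(n_{m+1},\dots,n_{m+r-1})\;,\qquad \chi=(-1)^{i_2+i_4+\dots+i_{2(m+r-1)}}\;.
\]
A site outside the sheet and adjacent to it has exactly two neighbors on the sheet. They have the same $n$ and opposite $\chi$, so their forces cancel. A site on the sheet has $4(r-1)$ neighbors outside it. For each of the values $n\pm1$ it has $m$ neighbors on the sheet with the same sign and $m$ with the opposite sign. The remaining bonds are not stretched. Hence \eqref{sheet} solves \eqref{eq} if $b$ solves the chain with Hamiltonian
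\begin{equation}
\label{chain}
\sum_n\Big\{\frac{\dot b_n^2}{2}+U(b_n)+4(r-1)V(b_n)+m\big[V(b_n-b_{n+1})+V(b_n+b_{n+1})\big]\Big\}\;.
\end{equation}

In both cases, any sum of such sheets, with heights at mutual distance at least $2$, is an exact solution. A cube $\Lambda_{\mu,\ell}$ contains at most $(2\ell+1)^{d-r}$ sites with given $n$ and $n^\perp$. We write $\epsilon_n(t)$ for the value of $e_i$ at the sites of the sheet with $n(i)=n$.

\begin{lemma}
\label{l:crit}
Let $r\ge3$. Suppose that for every large $L$, with $M=\lfloor\log L\rfloor$, there are speeds $v_1,\dots,v_M$ at mutual distance at least $ML$ with the following property. For each $h\le M$ and $|t_0|\le M$ the chain has a global solution such that
\begin{itemize}
\item[(a)] $\epsilon_n(t)\le CL^r$ for all $n$ and $t$;
\item[(b)] $\sum_{|n+v_ht_0|\le L}\epsilon_n(0)\le CL^r$, and $\epsilon_n(0)\le C$ if $|n+v_ht_0|>L$;
\item[(c)] $\epsilon_0(t)\ge cL^r$ if $|t-t_0|\le L^{-r}$.
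\end{itemize}
Then the crystal breaks down.
\end{lemma}

\begin{proof}
Let $L$ run over the large powers of $2$. Choose independent integers $H_L$, uniformly distributed in $[2\rme^{L^d},3\rme^{L^d}]$. For each $j\in\bb Z$ such that $t_j=jL^{-r}$ satisfies $1/M\le|t_j|\le M$, and each $h\le M$, place a sheet at height
\[
(H_L+jL+2h,0,\dots,0)\;,
\]
whose profile is the solution associated with $h$ and $t_0=t_j$. We call $L$ the level of the sheet and $(L,j)$ its group. The heights are at mutual distance at least $2$, so the sum $x(t)$ is a global solution. The sites of level $L$ satisfy $|i|\ge\rme^{L^d}+1$. Thus (a) gives $e_i(t)\le C\log(\rme+|i|)$, and the solution is tempered. Let $\omega$ be the law of $x(0)$.

A cube $\Lambda_{\mu,\ell}$ meets at most $C(1+\ell/L)$ groups of level $L$. Within a group, the windows $|n+v_ht_j|\le L$ have centers at mutual distance at least $L$. So at most $C(1+\ell/L)$ of them meet the range of $n$ on the cube. By (b),
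\begin{equation}
\label{count}
W_{\mu,\ell}(x(0))\le C\ell^d+C\sum_L\Big(1+\frac\ell L\Big)^2L^r\ell^{d-r}\;,
\end{equation}
where the sum is over the levels met by the cube. Since $r\ge3$, the levels $L\le C\ell$ contribute at most $C\ell^d$ in total. If $\ell>\rho_\mu$, no other level can be met. Hence $Q(x(0))\le C$.

For arbitrary $\ell\ge1$, a level $L>\ell$ contributes at most $CL^d$ to \eqref{count}, and it is met with probability at most $CL^{r+2}\rme^{-L^d}$. By independence,
\[
\omega\big(\rme^{\lambda W_{\mu,\ell}}\big)\le\rme^{C\lambda\ell^d}\prod_L\Big(1+CL^{r+2}\rme^{(C\lambda-1)L^d}\Big)\;,
\]
which gives \eqref{ss} for small $\lambda$.

Finally let $t\ne0$. For every large level $L$ there is a group with $|t-t_j|\le L^{-r}$. Take $\mu$ with a single nonzero coordinate such that $n(\mu)=0$ and $n^\perp(\mu)=(H_L+jL,0,\dots,0)$. Then $\rho_\mu<2L$. Each of the $M$ sheets of the group has at least $cL^{d-r}$ sites with $n=0$ in $\Lambda_{\mu,L}$. By (c), $W_{\mu,2L}(x(t))\ge cML^d$. Since $M\to\infty$ with $L$, we obtain $Q(x(t))=\infty$.
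\end{proof}

We now prove Theorem \ref{t:2}. Here $\kappa=(\sigma-1)/(2\sigma)$, so $\kappa d>1$ forces $\sigma\ge2$ and $r=d\ge3$. The chain \eqref{fpu} has a nonconstant solitary wave $b_n=\phi(n-t)$ \cite{FW}, for which $\phi'$ decays faster than exponentially \cite{EP}. After a translation, $\phi'(0)\ne0$. By homogeneity,
\[
b_n(t)=a\,\phi\big(n-a^{\sigma-1}(t-t_0)\big)
\]
is a solution for every $a>0$. Choose $a$ so that the speed $a^{\sigma-1}$ equals $v_h=(1+h/M)L^{\kappa d}$. Then $a^{2\sigma}$ is of order $L^d$, and (a), (b), (c) follow. The speeds differ by at least $L^{\kappa d}/M$, which exceeds $ML$ for large $L$. Lemma \ref{l:crit} applies. \qed

\section{Proof of Theorem \ref{t:3}}
\label{sec:5}

Let $k=2\sigma_2$, and let $U_*\ge0$ and $V_*>0$ be the coefficients of $|\xi|^k$ in $U$ and $V$. In the chain \eqref{chain} we rescale
\[
b_n(t)=a\beta_n(\Omega t)\;,\qquad \Omega^2=mV_*a^{k-2}\;,\qquad\varepsilon=a^{-2}\;.
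\]
The equations become
\begin{equation}
\label{resc}
\ddot\beta_n=-K(\beta_{n-1},\beta_n,\beta_{n+1})\,\beta_n\;.
\end{equation}
Here $K$ is a polynomial in $\varepsilon$ and in the squares of its arguments, symmetric in the first and the third. By the assumption on the quadratic coefficients, $K_0:=K(0,0,0)\in[0,1]$ for small $\varepsilon$. A site with $\beta_n=\dot\beta_n=0$ stays at rest forever.

From now on $x$ and $y$ denote real variables. If $\varepsilon=0$ and only two adjacent sites are excited, their coordinates $(x,y)$ move in the potential
\begin{equation}
\label{pair}
G(x,y)=g(x^k+y^k)+(x+y)^k+(x-y)^k\;,\qquad g=2+\frac{4(r-1)+U_*/V_*}{m}\;.
\end{equation}
Let $\gamma$ be a nonzero periodic orbit of this system with $y\equiv0$. We call a number $g>0$ \emph{good} if $\gamma$ is hyperbolic in its energy level, and its unstable manifold contains a point with
\begin{equation}
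\label{good}
x=y\;,\qquad|\dot y|>|\dot x|\;.
\end{equation}
By homogeneity this does not depend on the energy. The good values form an open set, because the crossing \eqref{good} is transversal. The next two lemmas are proved in Sections \ref{sec:6} and \ref{sec:7}.

\begin{lemma}
\label{l:pulse}
Assume that $g$ is good. There are $c_0,C_0>0$ such that, for all $\varepsilon\in[0,c_0]$ and $S\ge C_0$, one can find $T\in[S,S+C_0]$ and a function $\phi$ on $\{|t|\le\rme^{c_0T}+T\}$ with the following properties. The functions $\beta_n(t)=\phi(t-nT)$ satisfy \eqref{resc} whenever $|t-nT|\le\rme^{c_0T}$. The quantity $|\phi|+|\dot\phi|$ is at most $C_0$ everywhere, at least $c_0$ for $|t|\le T/2$, and at most $\rme^{-c_0T}$ for $|t|\ge T$.
\end{lemma}

\begin{lemma}
\label{l:good}
The value $g=10$ is good for all sufficiently large even $k$. For $k=4,6$, every $g<2k-4$ close enough to $2k-4$ is good.
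\end{lemma}

We choose $m$ and $r$ so that $g$ is good and $\kappa r>1$. Recall that $\kappa=(k-2)/(2k)<1/2$, so this forces $r\ge3$. In case (i) we take $m=1$ and $r=3$. Then $g=10$, the condition $\kappa r>1$ means $\sigma_2>3$, and the construction requires $d\ge6$. In case (ii) the good set contains an interval of $(2,\infty)$. For $m$ large we can place $g$ in this interval with $r$ as large as we like, and we put $d_0=2(m+r-1)$.

It remains to check the hypotheses of Lemma \ref{l:crit}. Take $a^k=L^r$, so that $\Omega$ is of order $L^{\kappa r}$. For $h\le M$, let $T_h$ and $\phi_h$ be given by Lemma \ref{l:pulse} with $S=h\log^2L$. The speeds $v_h=\Omega/T_h$ differ by at least $c\,\Omega/\log^4L$, which exceeds $ML$ for large $L$. Given $|t_0|\le M$, put
\[
\tilde b_n(t)=a\,\phi_h\big(\Omega(t-t_0)-nT_h\big)\;.
\]
As $\rme^{c_0T_h}$ exceeds every power of $L$, this solves the chain for $|n|\le L^r+2$ and $|t|\le M+1$.

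Let $b$ be the solution with the same initial data as $\tilde b$ for $|n|\le L^r$, and zero data elsewhere. The other sites stay at rest, so $b$ is a global solution of a finite Hamiltonian system. At time zero we have $|b_n|,|\dot b_n|\le1$, except at the at most two sites with $|n+v_ht_0|<1$. There $|b_n|\le Ca$ and $|\dot b_n|\le Ca^{k/2}$. This gives (b). The conserved energy of the finite system is then at most $CL^r$, which gives (a).

Now apply Lemma \ref{l:loc} to the sheets with profiles $b$ and $\tilde b$. We use $D=CL^r$ and a cube of half side $\lfloor L^r/(4m)\rfloor$, centered at a site of the sheet with $n=0$. We find $|b_0-\tilde b_0|+|\dot b_0-\dot{\tilde b}_0|\le1$ for $|t|\le M+1$. If $|t-t_0|\le L^{-r}$, then $\Omega|t-t_0|\le1$, and the lower bound in Lemma \ref{l:pulse} gives
\[
\epsilon_0(t)\ge\tfrac12\dot b_0(t)^2+V(b_0(t))\ge cL^r\;.
\]
This is (c), and the theorem follows. \qed

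\section{Proof of Lemma \ref{l:pulse}}
\label{sec:6}

Write $z_n=(\beta_n,\dot\beta_n)$ and $\mathsf R(\beta,\dot\beta)=(\beta,-\dot\beta)$. We look for a solution of \eqref{resc} that is symmetric, under time reversal, about the site $0$ at time $0$ and about the bond $\{0,1\}$ at a later time $\tau$. Repeated reflections then produce $\phi$. All the estimates are uniform for small $\varepsilon$.

\subsection*{Reference solutions}
Let $\gamma(t)$ be the motion of the site $0$, with the other sites at rest, such that $\gamma(0)=1$ and $\dot\gamma(0)=0$. It is even and periodic; call its period $\Pi$. By hyperbolicity, the equation $\ddot Y=-K(\gamma,0,0)Y$ has a nonzero solution with $Y(t+\Pi)=\rme^{\lambda\Pi}Y(t)$ and $\lambda>0$. (The multiplier is positive because the coefficient has period $\Pi/2$.) The function $Y(-t)$ is also a solution.

Consider the time $\Pi$ map of the system formed by the sites $0$ and $1$. Its fixed point on $\gamma$ has eigenvalues $1,1,\rme^{\pm\lambda\Pi}$. The linearizing parametrization of its strong unstable manifold (see \cite{HPS} for the general theory) gives solutions $(x_\xi,y_\xi)$, continuous in $\xi\in\bb R$ and $\varepsilon$, such that
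\begin{equation}
\label{ref}
x_\xi(t)=\gamma(t)+O(\rme^{2\lambda t})\;,\qquad y_\xi(t)=\xi Y(t)+O(\rme^{2\lambda t})\;.
\end{equation}
These estimates hold together with the first derivatives, for $\xi$ bounded and $t$ bounded above. Moreover $(x_0,y_0)=(\gamma,0)$, and the time translates of these solutions fill the unstable manifold of $\gamma$.

Let $\varepsilon=0$ in this paragraph. Changing the sign of $Y$ if necessary, there is $\xi_*>0$ such that $(x_{\xi_*},y_{\xi_*})$ satisfies \eqref{good} at some time. The zeros of $v=x_\xi-y_\xi$ are simple, because the plane $v=\dot v=0$ is invariant and does not meet $\gamma$. They are unbounded above, because $\ddot v\le-2kv^{k-1}$ where $v>0$, and symmetrically where $v<0$. As $t\to-\infty$ they approach the zeros of $\gamma$, uniformly in $\xi\in[0,\xi_*]$. They can therefore be numbered so as to depend continuously on $\xi$. In this way we obtain a continuous family of simple zeros $t(\xi)$, $0\le\xi\le\xi_*$, such that
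\begin{equation}
\label{signs}
(\dot x_\xi^2-\dot y_\xi^2)(t(\xi))\quad\text{is positive for }\xi=0\text{ and negative for }\xi=\xi_*\;.
\end{equation}

\subsection*{A priori estimates}
For a large integer $N$, put
\[
t_N=N\Pi\;,\qquad s=\rme^{-\lambda t_N}\;,\qquad J=\lfloor s^{-1/5}\rfloor\;,\qquad\bar t=t_N+\max_\xi|t(\xi)|+1\;.
\]
Let $\mc K$ be the compact convex set of the points $(\xi,\zeta_2,\dots,\zeta_J)$ with $\xi\in[0,\xi_*]$, $\zeta_j\in\bb R^2$ and $|\zeta_j|\le s^{3/4}$. To each of them we associate the solution of \eqref{resc} with initial data
\[
z_0=(1,0)\;,\quad z_1=\xi s\,(Y(0),\dot Y(0))\;,\quad z_j=\zeta_j\ \ (2\le j\le J)\;,\quad z_{-j}=\mathsf Rz_j\ \ (j\ge 1)\;,
\]
the sites $|j|>J$ being at rest. We compare $(\beta_{-1},\beta_0,\beta_1)$ with
\begin{equation}
\label{approx}
\big(\xi sY(-t),\ x_\xi(t-t_N),\ y_\xi(t-t_N)\big)\;.
\end{equation}
Let $D(t)\in\bb R^6$ be the difference, velocities included. We claim that on $[0,\bar t\,]$
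\begin{equation}
\label{claim}
|D(t)|\le Cs\;,\qquad|z_j(t)|\le CNs^{3/4}\quad(|j|\ge2)\;.
\end{equation}
For large $N$, it is enough to prove this on any interval $[0,t]$ on which $|D|$ and these $|z_j|$ are at most $s^{2/3}$.

By \eqref{ref}, $D(0)=O(s^2)$, and \eqref{approx} is within $Cs\rme^{\lambda t}$ of $(0,\gamma,0)$. It solves the three site system up to an error $O(s^2)$. Indeed, the error vanishes at the site $1$, is $O(s^2\rme^{-2\lambda t})$ at the site $0$, and is $O(s^2\rme^{2\lambda t}\cdot s\rme^{-\lambda t})$ at the site $-1$. The sites $\pm2$ add a force $O(s^{4/3}|\beta_{\pm1}|)$. Consequently
\[
\dot D=\mc A(t)D+O\big((s\rme^{\lambda t}+s^{2/3})|D|+s^2+s^{7/3}\rme^{\lambda t}\big)\;,
\]
where $\mc A$ is the linearization along $(0,\gamma,0)$. It consists of two hyperbolic blocks and a block with at most linear growth, so its propagator from $t'$ to $t\geq t'$ is bounded by $C\rme^{\lambda(t-t')}$. The function $s\rme^{\lambda t}+s^{2/3}$ has bounded integral on $[0,\bar t\,]$. Gronwall's lemma gives $|D|\le Cs^2\rme^{\lambda t}\le Cs$. In particular,
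\begin{equation}
\label{near}
|z_{-1}(t)|\le Cs\;,\qquad|z_1(t)|\le Cs\rme^{\lambda t}\;.
\end{equation}

The other sites satisfy $\ddot\beta_j=-(K_0+w_j(t))\beta_j$, where by \eqref{near}
\begin{equation}
\label{wj}
|w_j(t)|\le Cs^{4/3}\quad(|j|\ge2,\ j\ne2)\;,\qquad|w_2(t)|\le Cs^{4/3}+Cs^2\rme^{2\lambda t}\;.
\end{equation}
For an equation $\ddot\psi=-(K_0+w)\psi$ with $0\le K_0\le1$, Duhamel's formula and Gronwall's lemma bound the propagator from $t'$ to $t''$ by
\begin{equation}
\label{prop}
C(1+|t''-t'|)\exp\bigg|\int_{t'}^{t''}(1+|u-t'|)\,|w(u)|\,\rmd u\bigg|\;.
\end{equation}
The inverse obeys the same bound, since the propagator is a $2\times2$ matrix with determinant one. For $t'=t\le\bar t$ and $t''=0$, the integral is bounded by \eqref{wj}. Hence $|z_j(t)|\le CN|z_j(0)|$, and \eqref{claim} is proved.

\subsection*{The fixed point}
For small $\varepsilon$ and large $N$, by \eqref{claim}, the function $\beta_0-\beta_1$ has a unique zero $\tau$ in a fixed small neighborhood of $t_N+t(\xi)$. This zero is simple and depends continuously on the point of $\mc K$. By \eqref{signs}, the quantity $f=\dot\beta_0(\tau)^2-\dot\beta_1(\tau)^2$ is positive if $\xi=0$ and negative if $\xi=\xi_*$. Let $\xi'$ be the point of $[0,\xi_*]$ nearest to $\xi+f$.

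Define $w$ on $[3\tau,(2J+1)\tau]$ by $w(2j\tau\mp u)=w_{\pm j}(u)$, for $0<u<\tau$ and $2\le j\le J$. Solve $\ddot\psi=-(K_0+w)\psi$ with $(\psi,\dot\psi)(3\tau)=z_{-1}(\tau)$, and put $\zeta_j'=\mathsf R(\psi,\dot\psi)(2j\tau)$. By \eqref{wj}, $|w(3\tau+u)|\le Cs^{4/3}+C\rme^{-2\lambda u}$. So the integral in \eqref{prop}, with $t'=3\tau$, is at most $C+C(JN)^2s^{4/3}\le C$. By \eqref{near},
\[
|\zeta_j'|\le CJNs\le s^{3/4}\;.
\]
Thus $(\xi,\zeta)\mapsto(\xi',\zeta')$ is a continuous map of $\mc K$ into itself. By Brouwer's theorem it has a fixed point.

At this point $f=0$, because of its signs at the ends of $[0,\xi_*]$. Since the zero $\tau$ is simple, we get $z_1(\tau)=\mathsf Rz_0(\tau)$. Also, $\psi(2j\tau\mp u)=\beta_{\pm j}(u)$ for $2\le j\le J$, because the two sides solve the same linear equation with the same data. Put $T=2\tau$, and let $\phi$ be the even function such that
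\[
\phi(u-nT)=\beta_n(u)\;,\qquad0\le u\le\tau\;,\quad|n|\le J\;.
\]
The pieces match in $C^1$. At $0$ and $2\tau$ this follows from the symmetry of the initial data, and at $\tau$ from $z_1(\tau)=\mathsf Rz_0(\tau)$. From $3\tau$ on it follows from $\phi=\psi$. By \eqref{resc} and the symmetry of $K$,
\[
\ddot\phi(t)=-K\big(\phi(t+T),\phi(t),\phi(t-T)\big)\phi(t)\qquad\text{for }|t|\le(J-1)T\;.
\]

We have $T=2N\Pi+O(1)$, so $N$ can be chosen with $T\in[S,S+C_0]$, and $J$ is exponentially large in $T$. The upper bounds on $\phi$ follow from \eqref{claim} and \eqref{near}. For the lower bound, note that $(x_\xi,\dot x_\xi)$ never vanishes, since the plane $x=\dot x=0$ is invariant. By \eqref{ref} and compactness it is bounded away from zero for $t\le\bar t-t_N$. By \eqref{claim} the same holds for $z_0$ on $[0,\tau]$. \qed

\section{Proof of Lemma \ref{l:good}}
\label{sec:7}

We work in the energy level $\frac12(\dot x^2+\dot y^2)+G=\frac12$.

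\subsection*{Large degree}
Let $g=10$; in this part the constants do not depend on $k$. We have $|x|+|y|<1$, and for large $k$ the motion is close to the billiard in this square. The orbit $\gamma$ joins two opposite corners. We show that one collision with a corner deflects the unstable manifold by an amount independent of $k$, and then follow the billiard.

Start from $x=0$ and $\dot x>0$, with $\zeta=(y,\dot y)$ small. Let $t_1$ be the next zero of $x$, and set $P\zeta=-(y,\dot y)(t_1)$. Then $P$ is area preserving and $P^2$ is a Poincar\'e map of $\gamma$. Write $|\zeta|=|y|+|\dot y|$. We claim that there is $\alpha>0$ such that, for $\zeta\ne0$ with nonnegative components,
\begin{equation}
\label{kick}
\frac{P\zeta}{k|\zeta|}\longrightarrow(\alpha,\alpha)\qquad\text{as }k\to\infty\text{ and }\theta:=k|\zeta|\to0\;.
\end{equation}

Use the time $s=k(t-1)$ and the variables $X=k(x-1)$ and $Z=y/|\zeta|$. For $0\le t\le t_1$ we have $X''=-\partial_xG/k$ and $Z''=-wZ$, with $w=\partial_yG/(k^2y)$. Moreover,
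\[
0\le-X'',\ w\le C(x+|y|)^{k-2}\le C\rme^{(X+\theta|Z|)/2}\;.
\]
We argue on the maximal interval on which $|Z|\le\theta^{-1/2}(1+s_+)$, where $s_+=\max\{s,0\}$. Since $X(-k)=-k$ and $X'\le1$, we have $X\le s$. Also $X'(-k)=1-O(|\zeta|^2)$. Hence, for $s\le0$, both $X'-1$ and $X-s$ are $O(\rme^{s/2})+o(1)$. It follows that $X$ converges, locally in $C^1$, to the solution of $X''=-12\rme^X$ that is asymptotic to $s$ at $-\infty$, namely
\[
\rme^{X_\infty}=\frac1{24}\cosh^{-2}\frac{s+\log6}{2}\;,
\]
and that $w\to2\rme^{X_\infty}$. By concavity $X\le C-|s|/2$, so $|X''|+w\le C\rme^{-|s|/8}$. Now
\[
Z(s)=Z_0(s)-\int_{-k}^s(s-s')w(s')Z(s')\,\rmd s'\;,\qquad Z_0(s)=1+\frac{\dot y(0)}{|\zeta|}\frac sk\;.
\]
Gronwall's lemma gives $|Z|\le C(1+s_+)$. So the interval considered reaches $t_1$, and $Z$ converges to the solution of $Z''=-2\rme^{X_\infty}Z$ that tends to $1$ at $-\infty$. This solution is the Legendre function $P_\varsigma(-\tanh\frac{s+\log6}2)$, with $\varsigma(\varsigma+1)=\frac13$ and $0<\varsigma<1$. Its slope at $+\infty$ is $-\alpha$, where $\alpha=\pi^{-1}\sin\pi\varsigma>0$.

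Let $s_1=k(t_1-1)$. Since $X(s_1)=-k$ and $X_\infty'(+\infty)=-1$, the exponential bound on $X''$ gives $s_1/k\to1$. The bound on $w$ gives $Z'(s_1)\to-\alpha$ and $Z(s_1)/s_1\to-\alpha$. As $y=\theta Z/k$ and $\dot y=\theta Z'$, this proves \eqref{kick}.

We can therefore fix $\theta_0>0$, with $2\alpha\theta_0\le\frac1{10}$, such that the following holds for all large $k$. If $\zeta$ has nonnegative components and $|\zeta|\le\theta_0/k$, both components of $P\zeta$ lie in $[\frac12\alpha k|\zeta|,2\alpha k|\zeta|]$. In particular all the entries of $DP(0)$ are at least $\alpha k/2$. So $\gamma$ is hyperbolic, and a branch of the unstable curve of $P$ enters the positive quadrant. By invariance and expansion, it stays there until it reaches $|\zeta|=\theta_0/k$. Applying $P$ once more, we find a point of the unstable manifold with
\[
x=0\;,\qquad\dot x>0\;,\qquad y,\dot y\in\big[\tfrac12\alpha\theta_0,\tfrac1{10}\big]\;.
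\]

Follow the orbit of this point. It suffices to obtain \eqref{good} for large $k$ along any subsequence on which $(y,\dot y)$ has a limit $(y_0,w_0)$. Put $w_1=(1-w_0^2)^{1/2}$, $u=x+y$ and $v=x-y$. Then
\[
\ddot u=-2ku^{k-1}-10k(x^{k-1}+y^{k-1})\;,\qquad\ddot v=-2kv^{k-1}-10k(x^{k-1}-y^{k-1})\;.
\]
As long as $\max\{|x|,|y|\}=(|u|+|v|)/2$ stays away from $1$, the last terms tend to zero uniformly. The energies $\frac12\dot u^2+2u^k$ and $\frac12\dot v^2+2v^k$ are then asymptotically constant. So $u$ and $v$ converge to free motions with reflection at $\pm1$, and the velocities converge away from the reflection times. The limits are
\[
u=\mathsf s\big(y_0+(w_1+w_0)t\big)\;,\qquad v=\mathsf s\big(-y_0+(w_1-w_0)t\big)\;,
\]
where $\mathsf s(t)=t$ on $[-1,1]$ and $\mathsf s(t+2)=-\mathsf s(t)$. The two arguments differ by $\Delta=2y_0+2w_0t$. While $0<\Delta<2$, the limits are never at $\pm1$ simultaneously, so the convergence holds throughout this range.

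At the first zero of $v$ we have $\Delta<1$. From one zero to the next, $\Delta$ increases by $4w_0/(w_1-w_0)<\frac12$. Hence there is a zero with $1<\Delta<2$, and there $\dot u\dot v<0$. For large $k$ the true orbit has a nearby zero of $v$ with $\dot x^2-\dot y^2=\dot u\dot v<0$. This is \eqref{good}.

\subsection*{Degrees four and six}
Let $(\rho,\varphi)$ be the polar coordinates of $q=(x,y)$. For $k=4,6$,
\[
G=(g+2)\big(\rho^k+\delta\rho^{k-4}x^2y^2\big)\;,\qquad\delta=\frac k2\,\frac{2k-4-g}{g+2}\;.
\]
We remove the factor $g+2$ by rescaling time, and take $\delta>0$ small. On the section $\{q\cdot\dot q=0,\ q\text{ small}\}$ we use the coordinates $\vartheta=\arg\dot q$ and $I=y\dot x-x\dot y$. Let $P$ be the first return map followed by $(q,\dot q)\mapsto-(q,\dot q)$. The origin corresponds to $\gamma$ and is fixed for every $\delta$. For $\delta=0$ the map commutes with rotations, preserves $I$ and fixes the circle $I=0$. Since $\dot I=\frac\delta2\rho^k\sin4\varphi$, the map $P$ has the form
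\[
\vartheta'=\vartheta+BI+O\big(I^2+\delta|I|+\delta|\vartheta|\big)\;,\qquad I'=I+\delta A\sin4\vartheta+O\big(\delta|I|+\delta^2|\vartheta|\big)\;,
\]
with $A>0$.

We check that $B>0$. Let $\ddot f=-kf^{k-1}$ with $f(0)=0$ and $\dot f(0)=1$, and let $t_f$ be the time of the first maximum of $f$. Then $B=-\dot Y(2t_f)$, where $\ddot Y=-kf^{k-2}Y$, $Y(0)=1$ and $\dot Y(0)=0$. The function $\dot f$ has the same initial data and solves this equation with $k(k-1)$ in place of $k$. By Sturm comparison, $Y(t_f)>0$. By symmetry about $t_f$,
\[
Y(t_f+t)+Y(t_f-t)=2Y(t_f)\,f(t_f+t)/f(t_f)\;.
\]
Differentiating at $t=t_f$ gives $B=2Y(t_f)/f(t_f)>0$.

With $I=\sqrt\delta\,l$ we obtain, on bounded sets,
\[
(\vartheta',l')=(\vartheta,l)+\sqrt\delta\,(Bl,A\sin4\vartheta)+O\big(\delta(|\vartheta|+|l|)\big)\;.
\]
So the origin is hyperbolic, with unstable slope $2\sqrt{A/B}+O(\sqrt\delta)$. The function $h=Bl^2-A\sin^22\vartheta$ changes by $O(\delta(\vartheta^2+l^2))$ at each step. Take an orbit $(\vartheta_n,l_n)$ on the branch of the unstable curve that enters the positive quadrant. For very negative $n$ it lies in
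\[
\mc R=\big\{0<\vartheta\le\tfrac\pi3\;,\ l>0\;,\ |h|\le\tfrac A2\sin^22\vartheta\big\}\;.
\]
In $\mc R$ the variables $l$ and $\vartheta$ are comparable. While the orbit stays there, we thus have $l_{n+1}>0$ and $\vartheta_{n+1}\ge(1+c\sqrt\delta)\vartheta_n$, whence
\[
|h_{n+1}|\le C\delta\sum_{j\le n}\vartheta_j^2\le C\sqrt\delta\,\vartheta_n^2\;.
\]
For small $\delta$ the orbit must therefore leave $\mc R$, and it can do so only through $\vartheta=\pi/3$. At that step $q=O(\sqrt\delta)$ and $\arg\dot q=\pi/3+O(\sqrt\delta)$. Within a time $O(\sqrt\delta)$ of this instant, the trajectory crosses the line $x=y$ with $|\dot y|>|\dot x|$. This is \eqref{good}, and the proof is complete. \qed

\end{document}
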